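\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Exact maximal error of the first-order Magnus approximation\\ for parametric down-conversion with arbitrary pump}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider parametric down-conversion with an undepleted pump of arbitrary shape in a lossless crystal with arbitrary dispersion and poling. For every value of the gain exponent $g$ we find the largest error that the first order of the Magnus expansion can make in any squeezing parameter of the Bloch-Messiah decomposition. This error is given explicitly by elliptic integrals, does not depend on the number of modes, and never exceeds $0.097g^3$. The derivation does not require convergence of the Magnus series. Next, we show that the worst case is realized by a monochromatic pump in a chirped crystal, whose profile we obtain in closed form. These results replace the commonly used boundary of about 12~dB, inferred from particular models, by a guarantee that cannot be improved. At a gain of 12.5~dB the maximal error is 2.3~dB, and an accuracy of 1~dB holds for all sources up to a gain of 9.3~dB and no further. We also give a nonperturbative bound for the change of the squeezing eigenmodes.
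\end{abstract}

\maketitle

\section{Introduction}

Multimode squeezed light is a resource for precision measurements and for continuous-variable quantum information \cite{Kolobov1999,Schnabel2017,Weedbrook2012}, and its most common source is parametric down-conversion (PDC). The Bloch-Messiah decomposition represents such a source as a set of independent squeezers, each with its own eigenmode and squeezing parameter \cite{Braunstein2005,Wasilewski2006}. For a pulsed pump or a nonuniform crystal these quantities are rarely known exactly. They are often calculated in the first order of the Magnus expansion \cite{Magnus1954,Blanes2009}, which neglects operator ordering. In this first-order Magnus approximation (MA) the eigenmodes are the low-gain Schmidt modes, and the squeezing parameters are proportional to the pump amplitude.

The accepted range of validity of this approximation rests on particular models. Christ \textit{et al.}~\cite{Christ2013} found numerically a boundary near 12~dB for a pulsed source. Lipfert \textit{et al.}~\cite{Lipfert2018}, whose work is the starting point of ours, used the exact solution for a monochromatic pump in a uniform crystal. They placed the onset of an ultra-high-gain regime at the gain exponent $g=1.44$, or 12.5~dB, where the first zero of the squeezing parameter is displaced by 10\%. They also suggested that their model could be a limiting case for broadband pumps. The boundary has since been adopted for other sources \cite{Horoshko2019,LaVolpe2021}. Quesada and Sipe showed that the first correction to the generated state is of third order, and bounded this term for Gaussian pump and phase-matching functions \cite{Quesada2014,Quesada2015}. At higher gain the ordering effects are studied numerically, source by source \cite{Sharapova2020,Quesada2022,Kumar2026,Taheri2026}.

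General mathematical results do not settle the question. The Magnus series converges for $g<\pi$ \cite{Moan2008}, and its terms have been estimated in this range \cite{Lakos2017}. The recent truncation bound of Apel, Cubitt and Onorati \cite{Apel2025} gives, after the first term, a remainder proportional to $g^2/(1-g/1.087)$, which diverges at 9.4~dB. Such estimates concern the exponent of the evolution operator and do not give the attainable error of the squeezing parameters. The multivariate Golden-Thompson inequality \cite{Sutter2017} also compares ordered and unordered exponentials, but it is one-sided and concerns norms rather than individual singular values.

In this article we determine the worst case exactly. We find the maximal error $\mathcal D(g)$ of the first-order MA over all pumps, all crystals and all squeezing parameters, for every $g>0$. The result is Eq.~\eqref{main}. The main idea is that the error for a single quadrature is controlled by one angle, whatever the number of modes. A topological argument then provides a suitable quadrature for each squeezing parameter.

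The extremal solution has classical relatives. For one mode, the exact and the first-order evolutions are related by rolling a hyperbolic plane on a Euclidean one. Euler's elastic curves are known to solve shortest-path problems for rolling surfaces and for bicycle tracks \cite{Jurdjevic2008,Ardentov2021}, and rolling is known to lengthen the chord of a convex arc \cite{Bor2024}. Elastic curves appear below as well, and at small $g$ our one-dimensional variational problem becomes Paulsen's problem of the Mylar balloon \cite{Paulsen1994}. To our knowledge, the function $\mathcal D(g)$ and its validity for any number of modes are new.

The model is introduced in Sec.~\ref{Sec:model}. In Sec.~\ref{Sec:BM} we write it in a real matrix form and characterize the squeezing parameters variationally. In Sec.~\ref{Sec:Magnus} we derive the maximal error, compare it with that of a uniform crystal, and consider the eigenmodes. Section~\ref{Sec:conclusion} summarizes the results and their limitations.

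\section{PDC with arbitrary pump}\label{Sec:model}

We consider collinear type-I PDC in a lossless crystal occupying the interval $0\le z\le L$. The pump is classical and undepleted, with carrier frequency $2\omega_0$ and wave vector $k_p$. The down-converted wave at the frequency $\omega_0+\Omega$ has the wave vector $k(\Omega)$ and the slowly varying annihilation operator $\epsilon(\Omega,z)$, which obeys \cite{Kolobov1999,Wasilewski2006}
\begin{equation}\label{wave}
\partial_z\epsilon(\Omega,z)=\int\frac{d\Omega'}{2\pi}\,\tilde\sigma(\Omega+\Omega',z)\,
e^{i[k_p-k(\Omega)-k(\Omega')]z}\,\epsilon^\dagger(\Omega',z).
\end{equation}
Here $\tilde\sigma(\Omega,z)=\int\sigma(t,z)e^{i\Omega t}dt$, and the coupling $\sigma(t,z)$ is proportional to the pump envelope and to the local effective nonlinearity. In a quasi-phase-matched crystal the phase of $\sigma$ includes that of the grating, and its dependence on $z$ can be designed \cite{Fejer1992}.

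In an orthonormal basis of modes Eq.~\eqref{wave} reads
\begin{equation}\label{general}
\partial_z\boldsymbol\epsilon=M(z)\boldsymbol\epsilon^\dagger,\qquad M(z)=M(z)^T,
\end{equation}
where $\boldsymbol\epsilon$ and $\boldsymbol\epsilon^\dagger$ are columns of $N$ annihilation and $N$ creation operators, and $N$ may be infinite. We assume only that $M(z)$ is uniformly bounded and piecewise continuous (strongly, for infinite $N$). Type-II and noncollinear PDC have the same form. Any other passive linear evolution, such as cross-phase modulation by the pump, is absorbed into $\boldsymbol\epsilon$ in the same way as dispersion.

We define the gain exponent through the spectral norm of the coupling matrix,
\begin{equation}\label{gain}
g=\int_0^L\|M(z)\|\,dz .
\end{equation}
Up to unitary factors, the kernel in Eq.~\eqref{wave} is the operator of multiplication by $\sigma(t,z)$, so that $g=\int_0^L\sup_t|\sigma(t,z)|\,dz$. Thus $g$ is the squeezing parameter that a perfectly phase-matched monochromatic pump of the same peak amplitude would produce. It is known without solving Eq.~\eqref{wave}. Gain exponents, squeezing parameters and their errors are converted to decibels by the factor $20/\ln10\approx8.686$.

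For a monochromatic pump $\sigma$ does not depend on $t$, and each pair of detunings $\pm\Omega$ evolves separately. The combinations $\epsilon_+=[\epsilon(\Omega)+\epsilon(-\Omega)]/\sqrt2$ and $\epsilon_-=-i[\epsilon(\Omega)-\epsilon(-\Omega)]/\sqrt2$ satisfy
\begin{equation}\label{mono}
\partial_z\epsilon_\pm=|\sigma|e^{i\phi(z)}\epsilon_\pm^\dagger,\qquad
\phi(z)=\arg\sigma(z)+\Delta(\Omega)z,
\end{equation}
where $\Delta(\Omega)=k_p-k(\Omega)-k(-\Omega)$. Each of them realizes Eq.~\eqref{general} with $N=1$. For constant $|\sigma|$ we have $g=|\sigma|L$, which is the definition used in Ref.~\cite{Lipfert2018}.

\section{Bloch-Messiah decomposition}\label{Sec:BM}

\subsection{Matrix formulation}

We write $\boldsymbol\epsilon=(\mathbf q+i\mathbf p)/\sqrt2$. The column of quadratures $(\mathbf q,\mathbf p)$ is propagated by a real matrix $\mathbf S(z)$, for which
\begin{equation}\label{S}
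\partial_z\mathbf S=\mathbf H(z)\mathbf S,\qquad \mathbf S(0)=\mathbf I,\qquad
\mathbf H=\begin{pmatrix}\operatorname{Re}M&\operatorname{Im}M\\ \operatorname{Im}M&-\operatorname{Re}M\end{pmatrix}.
\end{equation}
The matrix $\mathbf H$ is symmetric. It is the real form of the map $v\mapsto Mv^*$, and therefore $\|\mathbf H\|=\|M\|$. It also anticommutes with the orthogonal matrix $\mathbf J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, which gives the symplectic property $\mathbf J\mathbf S\mathbf J^T=(\mathbf S^T)^{-1}$. Below, $\mathbf S$ without argument means $\mathbf S(L)$, and $\langle\cdot,\cdot\rangle$ is the real scalar product.

\subsection{Bloch-Messiah decomposition and the squeezing parameters}

For finite $N$ the Bloch-Messiah decomposition is \cite{Braunstein2005}
\begin{equation}\label{BM}
\mathbf S=\mathbf V\diag\{e^{r_1},\dots,e^{r_N},e^{-r_1},\dots,e^{-r_N}\}\mathbf W^T,
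\end{equation}
where $r_1\ge\dots\ge r_N\ge0$ are the squeezing parameters. The orthogonal symplectic matrices $\mathbf V$ and $\mathbf W$ define the output and the input eigenmodes.

We shall use the min-max principle \cite{ReedSimon}. For a bounded symmetric operator $\mathbf A$,
\begin{equation}\label{minmax}
\lambda_j(\mathbf A)=\sup_{\dim\mathcal U=j}\ \inf_{u\in\mathcal U}\langle u,\mathbf Au\rangle
=\inf_{\codim\mathcal U=j-1}\ \sup_{u\in\mathcal U}\langle u,\mathbf Au\rangle ,
\end{equation}
where $|u|=1$ and the subspaces $\mathcal U$ are closed. The number $\lambda_j$ is the $j$th largest eigenvalue of $\mathbf A$, or the top of its essential spectrum if fewer than $j$ eigenvalues lie above it. Equation~\eqref{BM} gives
\begin{equation}\label{r}
r_j=\tfrac12\ln\lambda_j(\mathbf S^T\mathbf S),
\end{equation}
and for infinite $N$ we take this as the definition of $r_j$.

\section{Magnus approximation}\label{Sec:Magnus}

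\subsection{Definition of the maximal error}

The first-order MA replaces $\mathbf S$ by $e^{\boldsymbol\Omega_1}$. The exponent and the approximate squeezing parameters are
\begin{equation}\label{rho}
\boldsymbol\Omega_1=\int_0^L\mathbf H(z)\,dz,\qquad \rho_j=\lambda_j(\boldsymbol\Omega_1).
\end{equation}
The $\rho_j$ are the singular values of the low-gain two-photon amplitude $\int_0^LM\,dz$. Conjugation by $\mathbf J$ changes the sign of both $\boldsymbol\Omega_1$ and $\ln(\mathbf S^T\mathbf S)$. Hence $r_j\ge0$ and $\rho_j\ge0$ for all $j\le N$, also when $N$ is infinite.

The quantity we shall calculate is
\begin{equation}\label{Ddef}
\mathcal D(g)=\sup|r_j-\rho_j|,
\end{equation}
where the supremum runs over all $N$, all $j\le N$ and all $M(z)$ with the gain exponent $g$.

\subsection{Amplification of a single quadrature}\label{Sec:single}

Let $v(z)=\mathbf S(z)v_0$ with $v_0\ne0$, let $n=v/|v|$, and let $e$ be a fixed unit vector. We compare the exact amplification of $v_0$ with the first-order amplification along $e$:
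\begin{equation}\label{lx}
\ell=\ln\frac{|\mathbf Sv_0|}{|v_0|}=\int_0^L\langle n,\mathbf Hn\rangle\,dz,\qquad
x=\langle e,\boldsymbol\Omega_1e\rangle=\int_0^L\langle e,\mathbf He\rangle\,dz .
\end{equation}
We introduce the angle $\beta(z)\in[0,\pi/2]$ by $\cos\beta=|\langle e,n\rangle|$. It is the distance on the unit sphere from $n(z)$ to the pair of points $\pm e$. It is therefore a Lipschitz function of $z$, and its derivative $\beta'$ exists almost everywhere.

Where $0<\beta<\pi/2$, we write $\pm e=n\cos\beta-n_\perp\sin\beta$ with a unit vector $n_\perp$ orthogonal to $n$. In the basis $n,n_\perp$ the corresponding $2\times2$ block of $\mathbf H$ has the form
\begin{equation}\label{block}
\begin{pmatrix}\tau+c&d\\ d&\tau-c\end{pmatrix},
\end{equation}
and its norm $|\tau|+\sqrt{c^2+d^2}$ does not exceed $\|\mathbf H\|$. From $n'=\mathbf Hn-\langle n,\mathbf Hn\rangle n$ we find $(\cos\beta)'=-d\sin\beta$, that is, $\beta'=d$. Thus
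\begin{align}
\langle n,\mathbf Hn\rangle&=\tau+c,\notag\\
\langle e,\mathbf He\rangle&=\tau+c\cos2\beta-\beta'\sin2\beta,\label{local}\\
\|\mathbf H\|&\ge|\tau|+\sqrt{c^2+\beta'^2}.\notag
\end{align}
These relations also hold almost everywhere on the sets where $\beta$ takes its extreme values, since there $\beta'=0$. For $\beta=0$ we put $c=0$ and $\tau=\langle n,\mathbf Hn\rangle$. For $\beta=\pi/2$ the first two lines define $\tau$ and $c$, and the third follows from $|\tau|+|c|=\max|\tau\pm c|$.

We call the pair $(v_0,e)$ \textit{balanced} if
\begin{equation}\label{balanced}
\beta(0)=\beta(L)\quad\text{and}\quad\beta(\zeta)=0\ \text{ for some }\zeta\in[0,L].
\end{equation}
For such a pair the term $\beta'\sin2\beta$ integrates to zero. We denote by $b$ the maximum of $\beta(z)$, take any two real numbers $\xi$ and $\eta$, and define
\begin{equation}\label{w}
w(\beta)=\xi-\eta\cos2\beta,\qquad \mu=\max_{0\le\beta\le b}|w(\beta)| .
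\end{equation}
Then $\xi\ell-\eta x=\int_0^L[w(0)\tau+w(\beta)c]\,dz$. The Cauchy-Schwarz inequality and Eq.~\eqref{local} give
\begin{equation}\label{CS}
|w(0)\tau|+|wc|+\sqrt{\mu^2-w^2}\,|\beta'|\le\mu|\tau|+\mu\sqrt{c^2+\beta'^2}\le\mu\|\mathbf H\| .
\end{equation}
The angle takes the values $0$ and $b$ and returns to its initial value, so it sweeps the interval $[0,b]$ at least twice. Integrating Eq.~\eqref{CS} over $z$, we obtain for every balanced pair
\begin{equation}\label{key}
|\xi\ell-\eta x|\le\mu g-2\int_0^b\sqrt{\mu^2-w(\beta)^2}\,d\beta .
\end{equation}
The number of modes does not enter this inequality.

\subsection{Choice of the quadrature}\label{Sec:choice}

To combine Eq.~\eqref{key} with the min-max principle we need balanced pairs in prescribed subspaces. Let $\mathcal A$ and $\mathcal B$ be closed subspaces, one of dimension $j$ and the other of codimension $j-1$. We shall show that there is a balanced pair with $v_0\in\mathcal A$ and $e\in\mathcal B$.

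We use the Borsuk-Ulam theorem in the following form \cite{Deimling}. If $O\subset\mathbb R^j$ is a bounded open set with $0\in O$ and $O=-O$, then every continuous odd map from the boundary of $O$ to $\mathbb R^{j-1}$ has a zero.

Let $u$ run over the unit sphere of the $j$-dimensional subspace, and let $\zeta\in[0,L]$. We put
\begin{equation}\label{pairs}
\begin{aligned}
&v_0=u,&& e=\mathbf S(\zeta)u/|\mathbf S(\zeta)u|,&& F=P_{\mathcal B^\perp}e &&\text{if }\dim\mathcal A=j,\\
&v_0=\mathbf S(\zeta)^{-1}u,&& e=u,&& F=P_{\mathcal A^\perp}v_0 &&\text{if }\dim\mathcal B=j,
\end{aligned}
\end{equation}
where $P$ denotes an orthogonal projector. In both cases $\beta(\zeta)=0$. The map $F(u,\zeta)$ is continuous, is odd in $u$, and takes values in a space of dimension $j-1$. The function $h(u,\zeta)=\beta(L)-\beta(0)$ is continuous and even in $u$, and
\begin{equation}
h(u,0)\ge0\ge h(u,L).
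\end{equation}
A common zero of $F$ and $h$ gives the required pair.

To find it, we extend $h$ continuously by $h(u,0)-\zeta/L$ for $-L\le\zeta<0$, and by $h(u,L)-(\zeta-L)/L$ for $\zeta>L$. The set
\begin{equation}
O=\{(1+\zeta/L)u:\ \zeta\ge-L,\ h(u,\zeta)>0\}
\end{equation}
contains the open unit ball, lies in the ball of radius 2, and is open and symmetric. On its boundary $0\le\zeta\le L$ and $h=0$. By the Borsuk-Ulam theorem $F$ vanishes at some point of this boundary, which proves our statement.

Now we fix $\varepsilon>0$. By Eqs.~\eqref{minmax}--\eqref{rho} there is a subspace $\mathcal A$ of dimension $j$ on which $\ell\ge r_j-\varepsilon$, and a subspace $\mathcal B$ of codimension $j-1$ on which $x\le\rho_j+\varepsilon$. Hence some balanced pair satisfies
\begin{equation}\label{pair1}
\ell\ge r_j-\varepsilon,\qquad x\le\rho_j+\varepsilon .
\end{equation}
Interchanging the two forms of Eq.~\eqref{minmax}, we find another balanced pair with
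\begin{equation}\label{pair2}
\ell\le r_j+\varepsilon,\qquad x\ge\rho_j-\varepsilon .
\end{equation}

\subsection{Upper bound for the error}\label{Sec:upper}

We set $\xi=1$ and $0<\eta\le1$. The function $w$ is then non-negative and increasing, so that $\mu=w(b)$, and we can use $\mu\in[1-\eta,1+\eta]$ as a variable instead of $b$. Applying Eq.~\eqref{key} to the pairs \eqref{pair1} and \eqref{pair2} and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{Phi}
|r_j-\eta\rho_j|\le\max_\mu\Phi(g,\eta,\mu),\qquad
\Phi=\mu g-2\int_0^b\sqrt{\mu^2-w^2}\,d\beta .
\end{equation}
The integrand vanishes at $\beta=b$. Therefore, for $0<b<\pi/2$,
\begin{equation}\label{G}
\frac{\partial\Phi}{\partial\mu}=g-G,\qquad G=2\int_0^b\frac{\mu\,d\beta}{\sqrt{\mu^2-w^2}} .
\end{equation}
The substitution $\tan\beta=\tan b\cos\chi$ gives $d\beta=-\cos^2\!\beta\,\tan b\,\sin\chi\,d\chi$ and
\begin{equation}
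\mu-w=2\eta\cos^2\!\beta\,\sin^2b\,\sin^2\!\chi,\qquad
\mu+w=\frac{2\mu\cos^2\!\beta}{\cos^2b}\,(1-m\sin^2\!\chi),
\end{equation}
where
\begin{equation}\label{m}
m=\sin^2b\left(1+\frac\eta\mu\cos^2b\right)=\frac{(\mu+\eta)^2-1}{4\mu\eta}
=\frac12+\frac{\mu}{4\eta}-\frac{1-\eta^2}{4\eta\mu}.
\end{equation}
It follows that
\begin{equation}\label{GK}
G=\sqrt{\mu/\eta}\,K(m).
\end{equation}
Here and below $K(m)$ and $E(m)$ are the complete elliptic integrals of the first and second kind with the parameter $m$. By Eqs.~\eqref{m} and \eqref{GK}, $G$ increases with $\mu$. Thus $\Phi$ is concave in $\mu$, and a point where $G=g$ is its global maximum.

It remains to choose $\eta$. The function $2E(m)-K(m)$ is strictly decreasing and has one zero $m_*$, known as the parameter of Euler's figure-eight curve. We denote
\begin{equation}\label{star}
m_*\approx0.8261,\qquad g_*=\sqrt{4m_*-2}\,K(m_*)\approx2.651 .
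\end{equation}
To each $g>0$ we assign the unique $m=m(g)\in(1/2,m_*]$ such that
\begin{equation}\label{mg}
\sqrt{4m-2}\,K(m)=\min(g,g_*),
\end{equation}
and, with $K=K(m)$, we put
\begin{equation}\label{choice}
\mu(g)=\frac{g^2}{Q},\qquad \eta(g)=\frac{K^2}{Q},\qquad Q=\sqrt{g^4-(4m-2)K^2g^2+K^4}.
\end{equation}
For $g\le g_*$ we have $Q=K^2$ and $\eta=1$. For $g>g_*$ we have $Q>K^2$ and $\eta<1$.

These values satisfy $(\mu+\eta)^2-1=4m\mu\eta$, in agreement with Eq.~\eqref{m}. Since $0<m<1$, the same identity gives $1-\eta<\mu<1+\eta$. Finally, Eq.~\eqref{GK} gives $G=g$. We have thus located the maximum, and
\begin{equation}\label{upper}
|r_j-\eta(g)\rho_j|\le\Phi_0(g),\qquad \Phi_0(g)=\Phi\big(g,\eta(g),\mu(g)\big).
\end{equation}
For $g\le g_*$ this means $|r_j-\rho_j|\le\Phi_0$. For $g>g_*$ it implies $r_j-\rho_j\le\Phi_0$, because $\rho_j\ge0$. The opposite sign of the error for $g>g_*$ is treated in Sec.~\ref{Sec:result}.

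\subsection{The extremal crystal}\label{Sec:extremal}

We now show that the value $\Phi_0$ is attained by Eq.~\eqref{mono} with constant $|\sigma|$. For one mode a real vector is a complex number $v$, and Eq.~\eqref{S} becomes $\dot v=e^{i\phi}v^*$. The dot denotes the derivative with respect to $s=|\sigma|z+\mathrm{const}$, and the crystal is an interval of $s$ of length $g$.

We take $\mu$ and $\eta$ from Eq.~\eqref{choice}, with the corresponding $b$, and consider the system
\begin{equation}\label{system}
\dot\beta=\sin\alpha,\qquad \dot\alpha=-\frac{2\eta}{\mu}\sin2\beta,\qquad \alpha(0)=0,\quad\beta(0)=b,
\end{equation}
where $\beta$ may now have either sign. The quantity $\mu\cos\alpha-w(\beta)$ is conserved and equals zero. Hence
\begin{equation}\label{integral}
\cos\alpha=w/\mu\ge0,\qquad \dot\beta^2=1-w^2/\mu^2 .
\end{equation}
By Eq.~\eqref{G}, $\beta$ passes from $b$ to $-b$ in an interval of length $G=g$, at the end of which $\alpha=0$ again. The system is odd, so both $\alpha$ and $\beta$ change sign under the shift $s\to s+g$.

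We choose the phase of the coupling as $\phi=\alpha+2\beta$. Direct substitution shows that
\begin{equation}\label{solution}
v=\exp\left(\int\cos\alpha\,ds+i\beta\right)
\end{equation}
solves $\dot v=e^{i\phi}v^*$. Differentiating Eq.~\eqref{system}, we find the pendulum equation
\begin{equation}
\ddot\phi=-\nu^2\sin\phi,\qquad \nu=2\sqrt{\eta/\mu}=2K/g .
\end{equation}
Its first integral $\dot\phi^2/(4\nu^2)+\sin^2(\phi/2)$, evaluated at $s=0$, equals $m$ by Eq.~\eqref{m}. Therefore $\sin(\phi/2)=\sqrt m\,\sn(\nu(s-s_0)|m)$ for some $s_0$, where $\sn$ is the Jacobi elliptic sine. Placing the center of the crystal at $s_0$, we arrive at
\begin{equation}\label{profile}
\phi(z)=2\arcsin\left[\sqrt m\,\sn\big(K(2z/L-1)\,\big|\,m\big)\right].
\end{equation}
This is a chirped crystal with the local phase mismatch $d\phi/dz=(4\sqrt m\,K/L)\cn(K(2z/L-1)|m)$.

The first-order squeezing parameter of this crystal is $\rho=|\int e^{i\phi}ds|$. The function $\sin\phi$ is odd about the center, and $\cos\phi=1-2m\sn^2$. Since $m\le m_*$, the integral is non-negative, and
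\begin{equation}\label{rhoext}
\rho=\int\cos\phi\,ds=g\left[\frac{2E(m)}{K(m)}-1\right].
\end{equation}
In particular, $\rho=0$ for $g\ge g_*$. Together with $\eta=1$ for $g\le g_*$, this gives $\eta\rho=\rho$ for all $g$.

On the other hand, $\cos\phi=\cos\alpha\cos2\beta-\dot\beta\sin2\beta$. The last term integrates to zero, because $\beta$ has opposite values at the two ends of the crystal. The first term has the period $g$, and Eq.~\eqref{integral} gives
\begin{equation}\label{rhoext2}
\rho=\int\cos\alpha\cos2\beta\,ds=2\int_0^b\frac{w\cos2\beta\,d\beta}{\sqrt{\mu^2-w^2}}=-\frac{\partial\Phi}{\partial\eta}.
\end{equation}
The exact squeezing parameter is not smaller than the logarithmic amplification of the solution \eqref{solution}, that is, $r\ge\int\cos\alpha\,ds$. Consequently,
\begin{equation}\label{attained}
r-\rho=r-\eta\rho\ge\int\frac{w^2}{\mu}\,ds=\mu g-\int\frac{\mu^2-w^2}{\mu}\,ds=\Phi_0(g).
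\end{equation}
Comparing with Eq.~\eqref{upper}, we conclude that $r-\rho=\Phi_0(g)$ for the crystal \eqref{profile}.

\subsection{Dependence of the maximal error on the gain exponent}\label{Sec:result}

Along the curve \eqref{choice} we have $\partial\Phi/\partial\mu=0$, so that Eq.~\eqref{rhoext2} gives $d\Phi_0/dg=\mu-\rho\,d\eta/dg$. The last term vanishes, since $\eta$ is constant below $g_*$ and $\rho=0$ above it. The function $\Phi_0$ is continuous and tends to zero with $g$. Therefore $\Phi_0(g)=\int_0^g\mu(g')\,dg'$.

For $g\le g_*$ there is a simple parametric form. We put $k^2=\sin^2b=2m-1$ and substitute $\sin\beta=ky$ in the integral of $w^2/\mu$ in Eq.~\eqref{attained}:
\begin{align}
g&=\sqrt2\,k\,K\!\left(\frac{1+k^2}2\right),\label{gk}\\
\Phi_0&=4k^3\int_0^1\frac{y^4\,dy}{\sqrt{(1-y^4)(1-k^2y^2)}}\notag\\
&=4k^3\left(0.4370+0.1797k^2+0.1171k^4+0.0874k^6+0.0698k^8+\dots\right).\label{series}
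\end{align}
The coefficient of $k^{2p}$ in the brackets is $4^{-p-1}\binom{2p}{p}\mathrm B(\frac{2p+5}4,\frac12)$, where $\mathrm B$ is the beta function. All these coefficients are positive.

We can now bound $\rho_j-r_j$ for $g>g_*$. We take the pair \eqref{pair2}, with its own maximal angle $b$, and use Eq.~\eqref{key} with $\xi=\cos^2b$ and $\eta=1$. Then $w=2\sin^2\beta-\sin^2b$ and $\mu=\sin^2b$, so that
\begin{equation}
x-\xi\ell\le g\sin^2b-4\int_0^b\sin\beta\sqrt{\sin^2b-\sin^2\beta}\,d\beta
\le g\sin^2b-\frac43\sin^3b\le g-\frac43 .
\end{equation}
In the second step we have inserted the factor $\cos\beta\le1$ into the integral, and the third step holds for $g\ge2$. Since $r_j\ge0$, we have $\rho_j-r_j\le\rho_j-\xi r_j\le x-\xi\ell+2\varepsilon$. Hence $\rho_j-r_j\le g-4/3$.

This is less than $\Phi_0(g)$. Indeed, at $g=g_*$ we have $k^2\approx0.6522$, and the five terms shown in Eq.~\eqref{series} give $\Phi_0(g_*)>1.34>g_*-4/3$. For larger $g$ we have $d\Phi_0/dg=g^2/Q>1$, because $Q^2=g^4-g_*^2g^2+K^4$ and $g_*>K(m_*)$.

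Both signs of the error are now covered for all $g$, and we obtain our main result. \textit{For every process of the form \eqref{general} and for each of its squeezing parameters,}
\begin{equation}\label{main}
\boxed{\;|r_j-\rho_j|\le\mathcal D(g)=\int_0^g\frac{y^2\,dy}{\sqrt{y^4-(4m-2)K(m)^2y^2+K(m)^4}}\;}
\end{equation}
\textit{where $m=m(y)$ is defined by Eq.~\eqref{mg}. For every $g>0$ equality is reached by a monochromatic pump in the crystal \eqref{profile}.} Up to $g_*$, that is, up to 23~dB, $\mathcal D$ is also given by Eqs.~\eqref{gk} and \eqref{series}.

Since $Q\ge K(m)^2\ge K(1/2)^2$, we also have for all $g$
\begin{equation}\label{cubic}
|r_j-\rho_j|\le\frac{g^3}{3K(1/2)^2}\approx0.09697\,g^3 .
\end{equation}
The constant is optimal, because $m\to1/2$ as $g\to0$. In this limit $\ell-x\approx2\int\beta^2d\ell$ is proportional to the volume enclosed by rotating the plane curve $(\ell,\beta)$ of length $g$ about the axis $\beta=0$. Maximizing this volume is the Mylar balloon problem \cite{Paulsen1994}.

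Equation~\eqref{main} has a direct experimental meaning. The quantity $\rho_j$ is the linear extrapolation of $r_j$ from low pump amplitudes. Reference~\cite{Lipfert2018} proposed the departure from this linear law as a signature of ultra-high gain, and $\mathcal D(g)$ is the largest possible size of that signature. A larger departure requires effects other than operator ordering, such as loss, pump depletion or pump-induced phase modulation.

\subsection{Comparison with the uniform crystal}

For a monochromatic pump in a uniform crystal, with $\theta=\Delta L/2$, the exact and the approximate squeezing parameters are \cite{Lipfert2018}
\begin{equation}\label{uniform}
\sinh r=g\left|\sinc\sqrt{\theta^2-g^2}\right|,\qquad \rho=g\,|\sinc\theta| .
\end{equation}
In Table~\ref{Tab} we compare their difference with $\mathcal D(g)$ for the four gain values discussed in Ref.~\cite{Lipfert2018} and for $g_*$. The entries are direct evaluations of Eqs.~\eqref{gk}, \eqref{series} and \eqref{uniform}.

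\begin{table}[ht]
\caption{The maximal error of the first-order MA over all sources, and the error for a uniform crystal with a monochromatic pump at the indicated phase-mismatch angle.}\label{Tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$g$ & Gain (dB) & $\mathcal D(g)$ (dB) & $\theta$ & $r-\rho$, uniform crystal (dB)\\ \colrule
0.70 & 6.1 & 0.28 & 2.0 & 0.27\\
1.15 & 10.0 & 1.22 & 2.2 & 1.16\\
1.44 & 12.5 & 2.32 & 2.3 & 2.19\\
1.84 & 16.0 & 4.60 & 2.5 & 4.31\\
$g_*$ & 23.0 & 12.0 & $\pi$ & 10.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the first four rows the uniform crystal reaches more than 93\% of the maximal error. This gives a precise form to the suggestion that the monochromatic pump is a limiting case. At a given $g$, no pump shape and no mode structure can produce a larger error than a monochromatic pump in the crystal \eqref{profile}. At these four gain values none can exceed even the uniform crystal by much.

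The boundary of the ultra-high-gain regime can now be defined without a model. An accuracy $\delta$ in all squeezing parameters holds for all sources with the gain exponent $g$ if and only if $\mathcal D(g)\le\delta$. For an accuracy of 0.5~dB the boundary is $g\approx0.85$ (7.4~dB), and for 1~dB it is $g\approx1.075$ (9.3~dB). The boundary of 12.5~dB corresponds to accepting an error of 2.3~dB.

The squeezing of an individual mode cannot replace $g$ in this criterion. For the crystal \eqref{profile} at $g=g_*$, the first-order MA predicts vacuum at the chosen detuning, while the exact squeezing there is 12.0~dB.

\subsection{Squeezing eigenmodes}\label{Sec:modes}

We finally estimate the effect of ordering on the eigenmodes, taking $N$ finite. For a vacuum input the state at the point $z$ is determined by $\mathbf S(z)\mathbf S(z)^T=e^{2\mathbf Z(z)}$. The symmetric matrix $\mathbf Z(L)$ has the eigenvalues $\pm r_j$, and its eigenvectors are the columns of $\mathbf V$. The first-order MA replaces it by $\boldsymbol\Omega_1$.

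Equation~\eqref{S} gives $(e^{2\mathbf Z})'=\mathbf He^{2\mathbf Z}+e^{2\mathbf Z}\mathbf H$. We multiply this by $e^{-\mathbf Z}$ on both sides and use the formula for the derivative of an exponential. With $\ad_{\mathbf Z}=[\mathbf Z,\cdot\,]$, the result is $(\sinh\ad_{\mathbf Z}/\ad_{\mathbf Z})\mathbf Z'=\cosh(\ad_{\mathbf Z})\mathbf H$, or
\begin{equation}\label{Z}
\mathbf Z'=\mathbf H+f(\ad_{\mathbf Z})\mathbf H,\qquad f(y)=y\coth y-1 .
\end{equation}
The spectrum of $\ad_{\mathbf Z}$ lies in $[-a,a]$, where $a=2r_1(z)$ and $r_1(z)$ is the largest squeezing parameter of $\mathbf S(z)$. The function $f$ is even and satisfies $0\le f\le y^2/3$ and $f''=2f/\sinh^2y\ge0$.

For $a=0$ the last term of Eq.~\eqref{Z} vanishes. For $a>0$ we use the argument behind P\'olya's criterion \cite{Polya1949}. On $[-a,a]$ we write $f(y)=\sum_p(-1)^pc_pe^{i\pi py/a}$. Then $c_0\ge0$, and for $p\ne0$ two integrations by parts give
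\begin{equation}
c_p=\frac a{\pi^2p^2}\int_0^af''(y)\left[1-(-1)^p\cos\frac{\pi py}a\right]dy\ge0 .
\end{equation}
Setting $y=a$ shows that $\sum_pc_p=f(a)$. Each operator $\exp(i\pi p\ad_{\mathbf Z}/a)$ is a unitary conjugation, so that $\|f(\ad_{\mathbf Z})\mathbf H\|\le f(a)\|\mathbf H\|$. Integrating Eq.~\eqref{Z} and using $r_1(z)\le\int_0^z\|M\|\,dz'$, we obtain
\begin{equation}\label{modes}
\|\mathbf Z(L)-\boldsymbol\Omega_1\|\le R=\int_0^Lf\big(2r_1(z)\big)\|M(z)\|\,dz
\le\min\left\{\frac49g^3,\ \frac43\,g\max_zr_1(z)^2\right\}.
\end{equation}

If $u_j$ is a unit eigenvector of $\mathbf Z(L)$ with the eigenvalue $r_j$, then $|(\boldsymbol\Omega_1-r_j)u_j|\le R$. As in the Davis-Kahan theorem \cite{Davis1970}, we expand $u_j$ in the eigenvectors of $\boldsymbol\Omega_1$. Those whose eigenvalues differ from $r_j$ by at least $\gamma$ then carry a total weight of at most $(R/\gamma)^2$.

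By Eq.~\eqref{minmax} we also have $|r_j-\rho_j|\le R$. This complements Eq.~\eqref{main} for short pulses, where walk-off can keep the actual squeezing far below $g$. We do not claim that Eq.~\eqref{modes} is optimal.

\section{Conclusion}\label{Sec:conclusion}

We have found the maximal error of the first-order Magnus approximation in the squeezing parameters of PDC with arbitrary pump, dispersion and poling. It is given by Eq.~\eqref{main} at every gain, including $g\ge\pi$ where the Magnus series need not converge, and it does not depend on the number of modes. We have shown that it is attained by a monochromatic pump in a crystal with an elliptic chirp. The boundary of the ultra-high-gain regime thereby becomes a necessary and sufficient condition for a prescribed accuracy over all sources. We have also bounded the change of the squeezing eigenmodes to all orders.

Our results assume a lossless medium and an undepleted pump. They describe the worst case at a given peak gain, and a particular source can have a much smaller error. The optimal bound for the eigenmodes and the maximal errors of the higher Magnus orders remain open.

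\end{document}
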